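\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\APX}{\textrm{Rev-APX}}
\newcommand{\OPT}{\textrm{OPT-Rev}}
\newcommand{\SUR}{\textrm{OPT-Surplus}}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}

\begin{document}
\title{A Short Proof That Affine Fees Are Near-Optimal For Market Intermediation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof That Affine Fees Are Near-Optimal}
\institute{}
\maketitle

\begin{abstract}
Online marketplaces usually let the seller choose a price and then deduct an affine fee from each sale. Niazadeh, Yuan and Kleinberg showed that if the buyer's virtual value is affine, with slope $\alpha$, then a single such fee earns a constant fraction of the optimal revenue and of the maximum surplus, whatever the seller's cost distribution. We give a short proof from one identity: above zero, the tail of the buyer's virtual value is a constant multiple of the tail of the value. Used once, it determines the equilibrium and the revenue. Used again, it determines the surplus. We obtain the factor $\alpha^{\frac{\alpha+1}{\alpha-1}}$ for surplus and $\alpha^{\frac{\alpha}{\alpha-1}}$ for revenue, and both are tight. The second corrects the exponent printed in the original theorem. We also give short proofs of the other two main results of that paper.
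\end{abstract}

\section{Introduction}

A marketplace that stands between a buyer and a seller seldom runs the mechanism that maximizes its profit. More often it announces a \emph{fee schedule} $w(\cdot)$, lets the seller choose a price $P$, and retains $w(P)$ if the buyer accepts. How much does it lose by using an affine schedule, chosen with no knowledge of the seller's costs?

Niazadeh, Yuan and Kleinberg~\cite{NYK14} answered this for buyers whose virtual value is affine, $\phi(v)=\alpha v-\beta$. Their main theorem says that the schedule $w(P)=P-\phi(P)$ is within a constant factor of both the optimal revenue and the maximum surplus. Their proof takes the seller's price from the equilibrium characterization of Loertscher and Niedermayer~\cite{LN07} and expresses the cumulative hazard rate in terms of the fee. It then evaluates the revenue and the two benchmarks separately, by integration, and treats the exponential case as a limit. We know of no other proof.

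Our proof starts from the observation that under this schedule the seller receives $\phi(P)$, and sells exactly when $\phi(v)\ge\phi(P)$. So she is an ordinary monopolist facing a buyer of value $\phi(v)$. When $\phi$ is affine, this buyer's demand curve is the original one multiplied by a constant $r$. Multiplying demand by a constant does not move the monopoly price, so there is no new equilibrium problem to solve. The same constant is the ratio of monopoly profit to surplus, so neither benchmark has to be evaluated. The argument needs no regularity of the seller, and it covers heavy-tailed buyers ($0<\alpha<1$) as well as the original range $\alpha\ge1$.

One constant in the original statement needs correcting. Theorem~2 of~\cite{NYK14} prints the revenue factor as $\alpha^{1/(\alpha-1)}$. This is false for every $\alpha>1$, as we show in Section~\ref{sec:tight}. The right factor is $\alpha^{\alpha/(\alpha-1)}$. For a uniform buyer it equals $4$, which is the value those authors use in their introduction and their corollaries. We prove the theorem with this best possible revenue factor, and with the surplus factor exactly as printed.

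The other two main results of~\cite{NYK14} also have short proofs. One is an $e^2$-approximation by a constant fee under monotone hazard rate (MHR) assumptions, which follows from an inequality version of the same identity. The other is the failure of \emph{proper} affine fees, the kind seen in practice. For that result we keep the original hard instance and replace several pages of case analysis by one estimate.

\subsection{Related Work}

Myerson and Satterthwaite~\cite{MS83} found the broker's optimal mechanism, building on Myerson~\cite{M81}. Loertscher and Niedermayer~\cite{LN07,LN12} implemented it by a fee schedule and determined when that schedule is affine. Hartline~\cite{H26} discusses these results and~\cite{NYK14} in a survey of robust mechanism design.

The identity we use is not new. Distributions with affine virtual value correspond to the demand curves of Bulow and Pfleiderer~\cite{BP83}, and Fabinger and Weyl~\cite{FW18} emphasize that this class is preserved when one passes from demand to marginal revenue. Bresnahan and Reiss~\cite{BR85} related the margins of two successive monopolists to the curvature of demand, and our formula for the fee is a relation of this kind. The algebra behind the identity is also present in Lemma~2 of~\cite{NYK14}.

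As an inequality, the identity is familiar in auction theory. For MHR distributions it underlies the classical $1/e$ bounds on the probability of sale and on the ratio of revenue to welfare (see~\cite{DRY15}). Cole and Roughgarden~\cite{CR14} obtained the constant $r$ as a bound on the probability of sale for strongly regular distributions. Closest to our use are Aggarwal et al.~\cite{ABGP22} and Liu et al.~\cite{LRTWZ26}, who bound the demand that a seller loses when a reseller marks up her price. In those bounds the intermediary responds to the seller, whereas here it commits to a fee first. Our contribution is the reduction of the fee-setting theorem to the identity, together with the correction and the estimate in Section~\ref{sec:inapprox}.

\section{Preliminaries}

\subsection{Setting and notation}

A risk-neutral buyer and seller have independent private types: a value $v$ and a cost $c\ge0$. As in~\cite{NYK14}, the support of $v$ runs from $0$ to some $\overline v\le\infty$, and $v$ has a positive density $f$ in its interior. The distribution $G$ of $c$ is arbitrary. Write $x_+=\max\{x,0\}$ and
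\[
S(x)=\Pr\{v\ge x\},\qquad \phi(x)=x-\frac{S(x)}{f(x)}.
\]
The function $\phi$ is the buyer's \emph{virtual value}. A distribution is \emph{MHR} if its hazard rate $f/S$ is non-decreasing. A seller with density $g$ is \emph{regular} if $c+G(c)/g(c)$ is non-decreasing.

There are two benchmarks. The first is $\SUR=\E\{(v-c)_+\}$. The second is $\OPT$, the supremum of the intermediary's expected revenue over Bayesian incentive compatible, interim individually rational mechanisms.

\subsection{Distributions with affine virtual value}

Suppose $\phi(x)=\alpha x-\beta$ with $\alpha,\beta>0$. We use this formula for all real $x$. Solving $-S'/S=1/(\beta-(\alpha-1)x)$ with $S(0)=1$ gives the generalized Pareto distributions: for $x\ge0$,
\begin{equation}\label{eq:tail}
S(x)=\Big(1-\frac{(\alpha-1)x}{\beta}\Big)_+^{\frac1{\alpha-1}}\quad(\alpha\ne1),
\qquad S(x)=e^{-x/\beta}\quad(\alpha=1).
\end{equation}
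All of them have finite mean. Throughout,
\[
r=\alpha^{-\frac1{\alpha-1}}\quad(\alpha\ne1),\qquad r=1/e\quad(\alpha=1).
\]

\section{Background results}

\subsection{Fee-setting mechanisms}

\begin{definition}
In the \emph{fee-setting mechanism} with schedule $w$, the seller chooses a price $P\ge0$ and the item is sold if $v\ge P$. On a sale the buyer pays $P$, of which $w(P)$ goes to the intermediary and the rest to the seller. Without a sale there are no payments.
\end{definition}

In equilibrium a seller of cost $c$ maximizes $(P-w(P)-c)S(P)$. We write $\APX$ for the intermediary's expected revenue in equilibrium. By the revelation principle, $\APX\le\OPT$.

\subsection{Monopoly profit as a benchmark}

We need two textbook facts, both from Myerson~\cite{M81}, and include their proofs. Assume that $v$ has finite mean and $\phi$ is strictly increasing. For a fixed cost $k\ge0$, define
\[
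\Pi(k)=\E\{(\phi(v)-k)_+\}.
\]

\begin{fact}\label{fact:monopoly}
For $0\le k<\overline v$, the monopolist's profit $(y-k)S(y)$ has maximum value $\Pi(k)$. It is attained only at $y=\phi^{-1}(k)$, the point where $\phi-k$ changes sign.
\end{fact}
\begin{proof}
Negative prices lose money. For $y\ge0$, both $(v-y)\one\{v\ge y\}$ and $\frac{S(v)}{f(v)}\one\{v\ge y\}$ have expectation $\int_y^\infty S$. Hence
$(y-k)S(y)=\E\{(\phi(v)-k)\one\{v\ge y\}\}$,
which is largest when $y$ is the point of sign change.\qed
\end{proof}

\begin{fact}\label{fact:benchmark}
$\OPT\le\E\{\Pi(c)\}$.
\end{fact}
\begin{proof}
Let $X$ be the indicator of trade and $q(v)=\E\{X\mid v\}$. By the envelope formula and individual rationality, a buyer of value $v$ has utility at least $\int_0^v q$. The expectation of this is $\E\{X\,S(v)/f(v)\}$, so the buyer's expected payment is at most $\E\{\phi(v)X\}$. The seller must receive at least $\E\{cX\}$. The difference is at most $\E\{(\phi(v)-c)_+\}$.\qed
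\end{proof}

\section{Main results}

We first state the three results of~\cite{NYK14} informally. The first is the main theorem, and its proof does not depend on the other two.

\begin{quote}
\textbf{Main Result 1}~\emph{For a buyer with affine virtual value, the fee $P-\phi(P)$ earns a fixed fraction of the maximum surplus against every seller.}
\end{quote}
\begin{quote}
\textbf{Main Result 2}~\emph{When $v$ and $v-c$ are both MHR, a constant fee earns at least a $1/e^2$ fraction of the maximum surplus.}
\end{quote}
\begin{quote}
\textbf{Main Result 3}~\emph{Proper affine fees guarantee no constant fraction of the optimal revenue, even with a uniform buyer and a regular seller.}
\end{quote}

They are proved in Sections~\ref{sec:affine}, \ref{sec:mhr} and~\ref{sec:proper}, respectively.

\subsection{Approximations for affine virtual values}\label{sec:affine}

If $v$ is uniform on $[0,1]$, then $\phi(v)=2v-1$ is uniform on $[-1,1]$. Half of the time it is negative, and otherwise it is distributed like $v$. The same holds for the whole family, with $r$ in place of one half.

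\begin{lemma}\label{lem:thin}
If $\phi(v)=\alpha v-\beta$, then $\Pr\{\phi(v)\ge x\}=r\Pr\{v\ge x\}$ for all $x\ge0$.
\end{lemma}
\begin{proof}
The left side is $S\big(\frac{x+\beta}{\alpha}\big)$. For $\alpha\ne1$, replacing $x$ by $\frac{x+\beta}{\alpha}$ in~\eqref{eq:tail} divides the expression in parentheses by $\alpha$. For $\alpha=1$, we have $S(x+\beta)=S(x)/e$.\qed
\end{proof}

\begin{theorem}\label{thm:main}
Let $\phi(v)=\alpha v-\beta$ with $\alpha,\beta>0$, and let $G$ be arbitrary. The fee schedule $w(P)=P-\phi(P)$ is ex-post individually rational in equilibrium, and
\[
\APX\ \ge\ \frac r\alpha\,\OPT,\qquad\quad \APX\ =\ \frac{r^2}{\alpha}\,\SUR.
\]
That is, it is an $\alpha^{\frac{\alpha}{\alpha-1}}$-approximation to the optimal revenue and an $\alpha^{\frac{\alpha+1}{\alpha-1}}$-approximation to the maximum surplus. At $\alpha=1$ these factors are $e$ and $e^2$.
\end{theorem}
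\begin{proof}
Fix $c<\overline v$ and let $p=\phi^{-1}(c)$ be the monopoly price, so $p>c$. (A seller with $c\ge\overline v$ does not sell, and contributes zero to every quantity below.)

Let the seller choose her net receipt $y=P-w(P)=\phi(P)$ instead of $P$. She sells when $\phi(v)\ge y$. A negative $y$ loses money, and by Lemma~\ref{lem:thin} any $y\ge0$ earns $r\,(y-c)S(y)$. By Fact~\ref{fact:monopoly} she chooses $y=p$. She then sells with probability $rS(p)$, and the fee is
\[
P-p=\phi^{-1}(p)-\phi^{-1}(c)=\frac{p-c}{\alpha}.
\]
So no party loses from a sale, and the intermediary earns $\frac r\alpha(p-c)S(p)=\frac r\alpha\Pi(c)$.

Next, integrating Lemma~\ref{lem:thin} over $x\ge c$ gives $\Pi(c)=r\,\E\{(v-c)_+\mid c\}$. Averaging over $c$,
\begin{equation}\label{eq:exact}
\APX=\frac r\alpha\,\E\{\Pi(c)\}=\frac{r^2}{\alpha}\,\SUR .
\end{equation}
The revenue bound follows from Fact~\ref{fact:benchmark}.\qed
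\end{proof}

Since $\APX\le\OPT\le\E\{\Pi(c)\}$, the two benchmarks are also close to each other.

\begin{corollary}[Revenue versus surplus]
In the setting of Theorem~\ref{thm:main},
$\frac{r^2}{\alpha}\,\SUR\le\OPT\le r\,\SUR$.
\end{corollary}

Taking $\alpha=2$ and $\beta=1$ in~\eqref{eq:exact} gives the case that we will need later.

\begin{corollary}[Uniform buyer]\label{cor:uniform}
If $v$ is uniform on $[0,1]$, the fee $1-P$ earns $\E\{(1-c)_+^2\}/16$. This is one eighth of the maximum surplus and at least one quarter of the optimal revenue.
\end{corollary}

\subsection{Approximations for MHR distributions}\label{sec:mhr}

Under MHR, Lemma~\ref{lem:thin} becomes a known inequality, which we again use twice. This follows the outline of~\cite[Theorem~4]{NYK14}. The saving is that one lemma supplies both factors of $e$.

\begin{lemma}\label{lem:mhr}
If $z$ is MHR with virtual value $\phi_z$, then $\Pr\{\phi_z(z)\ge x\}\ge\frac1e\Pr\{z\ge x\}$ for all $x$.
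\end{lemma}
\begin{proof}
Let $h$ be the hazard rate, taken to be zero to the left of the support, so that $\phi_z(t)=t-1/h(t)$. We may assume $\Pr\{z\ge x\}>0$. Let $p=\sup\{t:\phi_z(t)<x\}$, and note that $p\ge x$. For $x\le t<p$ we have $\phi_z(t)<x$, hence $\int_x^t h\le(t-x)h(t)<1$. Therefore $\Pr\{z\ge p\}=e^{-\int_x^p h}\Pr\{z\ge x\}\ge\frac1e\Pr\{z\ge x\}$. Finally, $\phi_z(z)\ge x$ whenever $z>p$.\qed
\end{proof}

\begin{theorem}
Let $v$ and $z=v-c$ be MHR, and let $\eta$ be the monopoly price of $z$. The constant fee $\eta$ satisfies $\APX\ge e^{-2}\,\SUR\ge e^{-2}\,\OPT$.
\end{theorem}
\begin{proof}
The seller is a monopolist with cost $c+\eta$, so by Fact~\ref{fact:monopoly} she sells when $\phi(v)\ge c+\eta$. The support of $z$ is an interval starting at or below $0$, so the proof of Fact~\ref{fact:monopoly} also gives $\eta\Pr\{z\ge\eta\}=\E\{\phi_z(z)_+\}$. Apply Lemma~\ref{lem:mhr} first to $v$ and then to $z$:
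\[
\APX\ge\frac\eta e\Pr\{v\ge c+\eta\}=\frac1e\,\E\{\phi_z(z)_+\}\ge\frac1{e^2}\,\E\{z_+\}.
\]
Here $\E\{z_+\}=\SUR$, which is at least $\OPT$ by Fact~\ref{fact:benchmark}.\qed
\end{proof}

\section{Inapproximability results}\label{sec:inapprox}

\subsection{The revenue factor cannot be improved}\label{sec:tight}

The surplus guarantee in Theorem~\ref{thm:main} is an equality. The revenue guarantee becomes tight when the seller's cost is nearly known.

\begin{proposition}
In the setting of Theorem~\ref{thm:main}, let $c$ be uniform on $[0,\epsilon]$, which is regular. Then $\OPT/\APX\to\alpha/r$ as $\epsilon\to0$.
\end{proposition}
\begin{proof}
Let $p_0=\phi^{-1}(0)$. Posting the price $p_0$ to the buyer and the price $\epsilon$ to the seller earns $(p_0-\epsilon)S(p_0)$, which tends to $\Pi(0)$. By~\eqref{eq:exact}, $\APX\le\frac r\alpha\Pi(0)$. Theorem~\ref{thm:main} gives the matching upper bound on the ratio.\qed
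\end{proof}

For $\alpha>1$ this limit exceeds the factor $\alpha^{1/(\alpha-1)}=1/r$ printed in~\cite{NYK14}. As a concrete example, take $v$ uniform on $[0,1]$ and $c$ uniform on $[0,\frac14]$. The prices $\frac58$ and $\frac14$ earn $\frac9{64}$, while the fee $1-P$ earns at most $\frac4{64}$. The ratio is more than the printed value $2$. The discrepancy comes from a leading factor $\alpha$ that is dropped when the revenue integral is evaluated in Appendix~C of~\cite{NYK14}.

\subsection{Inapproximability for proper fee schedules}\label{sec:proper}

\begin{definition}
An affine schedule $w(P)=(1-a)P+b$ is \emph{proper} if $0\le a\le1$ and $b\ge0$.
\end{definition}

We use only that $w$ is nonnegative and that $w(P)$ and $P-w(P)$ are non-decreasing. The seller distributions below are those of~\cite[Theorem~5]{NYK14}.

\begin{theorem}
Let $v$ be uniform on $[0,1]$. For each $\delta\in(0,1)$ there is a regular seller distribution for which every proper schedule satisfies
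\[
\OPT\ge\frac{\ln(1/\delta)}{32}\,\APX .
\]
\end{theorem}
\begin{proof}
Let $s=1-c$ have density $Cs^{-3}$ on $[\sqrt\delta,1]$, where $C=2\delta/(1-\delta)$. Then $c+G(c)/g(c)=1-(s+s^3)/2$ increases with $c$, so the seller is regular. By Corollary~\ref{cor:uniform},
\[
\OPT\ge\frac{\E\{s^2\}}{16}=\frac C{32}\ln\frac1\delta .
\]

It remains to show that a proper schedule $w$ earns at most $C$. Put $t=w(1)$. A seller can always earn zero, so if she sells with positive probability, her price satisfies $P<1$ and $c\le P-w(P)\le1-t$. Thus only sellers with $s\ge t$ sell. Each of them sells with probability $1-P\le s$ and pays a fee of at most $t$. The revenue is zero if $t=0$, and otherwise
\[
\APX\le t\,\E\{s\,\one\{s\ge t\}\}\le t\int_t^\infty Cs^{-2}\,ds=C.
\]
This completes the proof.\qed
\end{proof}

\section{Conclusions and open questions}

The fee $P-\phi(P)$ makes the seller a monopolist facing the buyer's virtual value. When that virtual value is affine, the monopoly profit is a fraction $r$ of the surplus, the seller keeps a fraction $r$ of the monopoly profit, and the intermediary earns $1/\alpha$ times what the seller keeps. The product of these three numbers is the guarantee. The argument leaves two questions unanswered.
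\begin{itemize}
\item What is the best revenue factor for an affine fee that may depend on $G$? For a uniform buyer, \cite{NYK14} gives $3$ by a separate argument.
\item Which other buyer distributions admit a fee that is independent of $G$ and earns a constant fraction of the surplus?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABGP22} G.~Aggarwal, K.~Bhawalkar, G.~Guruganesh and A.~Perlroth. Maximizing revenue in the presence of intermediaries. In \emph{ITCS}, 2022. arXiv:2111.10472.

\bibitem{BR85} T.~F. Bresnahan and P.~C. Reiss. Dealer and manufacturer margins. \emph{RAND Journal of Economics} 16(2), 1985.

\bibitem{BP83} J.~I. Bulow and P.~Pfleiderer. A note on the effect of cost changes on prices. \emph{Journal of Political Economy} 91(1), 1983.

\bibitem{CR14} R.~Cole and T.~Roughgarden. The sample complexity of revenue maximization. In \emph{STOC}, 2014. arXiv:1502.00963.

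\bibitem{DRY15} P.~Dhangwatnotai, T.~Roughgarden and Q.~Yan. Revenue maximization with a single sample. \emph{Games and Economic Behavior} 91, 2015.

\bibitem{FW18} M.~Fabinger and E.~G. Weyl. Functional forms for tractable economic models and the cost structure of international trade. arXiv:1611.02270, 2018.

\bibitem{H26} J.~Hartline. Robustness in mechanism design. arXiv:2610.01805, 2026.

\bibitem{LRTWZ26} J.~Liu, A.~Rubinstein, E.~N. Tas, S.~M. Weinberg and Q.~Zhang. Single-item auctions with a monopolist intermediary. arXiv:2605.21934, 2026.

\bibitem{LN07} S.~Loertscher and A.~Niedermayer. When is seller price setting with linear fees optimal for intermediaries? Working paper, 2007.

\bibitem{LN12} S.~Loertscher and A.~Niedermayer. Fee-setting mechanisms: On optimal pricing by intermediaries and indirect taxation. SFB/TR~15 Discussion Paper 434, 2012.

\bibitem{M81} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research} 6(1), 1981.

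\bibitem{MS83} R.~B. Myerson and M.~A. Satterthwaite. Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory} 29(2), 1983.

\bibitem{NYK14} R.~Niazadeh, Y.~Yuan and R.~Kleinberg. Simple and near-optimal mechanisms for market intermediation. In \emph{WINE}, 2014. arXiv:1409.2597, whose numbering we follow.

\end{thebibliography}
\end{document}
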